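\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Optimal spectral estimates under Riemannian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an arbitrary base manifold, we determine the least possible bottom of the spectrum of the total space of a Riemannian submersion, given bounds on the mean curvature and on the spectra of the fibers. If the base is complete with Ricci curvature bounded from below, a bound $\|H\|\le C$ forces this number to be positive exactly when $C$ is smaller than the expansion rate of the base. For universal coverings of closed, negatively curved manifolds, this rate is the volume entropy. We also study the equality case of an estimate of Polymerakis and, for closed fibers, obtain the optimal mean curvature criterion for discreteness of the spectrum.
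\end{abstract}

\section{Introduction}

A Riemannian submersion splits the geometry of a manifold into that of a base and that of a family of fibers. One would like to know how much these pieces say about the spectrum of the Laplacian. For the bottom of the spectrum, several lower bounds involving the mean curvature of the fibers are available. The purpose of this paper is to find the best one.

Let $p\colon M_2\to M_1$ be a Riemannian submersion with fibers $F_x=p^{-1}(x)$, and let $H$ be their unnormalized mean curvature. Extending work of Cavalcante and Manfio \cite{CM}, Polymerakis \cite[Theorem 1.1]{P1} proved that if $\|H\|\le C\le 2\sqrt{\lambda_0(M_1)}$, then
\begin{equation}\label{old1}
\lambda_0(M_2)\ge\big(\sqrt{\lambda_0(M_1)}-C/2\big)^2+\inf_{x\in M_1}\lambda_0(F_x).
\end{equation}
He later showed in \cite[Theorem 1.1]{P2} that if $H$ is the horizontal lift $\tilde Y$ of a vector field $Y$ on $M_1$, then
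\begin{equation}\label{old2}
\lambda_0(M_2)\ge\lambda_0\big(\Delta+\tfrac14\|Y\|^2-\tfrac12\diver Y\big)+\inf_{x\in M_1}\lambda_0(F_x).
\end{equation}
These are the strongest general estimates that we know of. Recent work such as \cite{GS} also assumes that $H$ is a horizontal lift.

Fix on $M_1$ a smooth vector field $Y$, a continuous function $c\ge0$, and a locally bounded, measurable function $\Lambda\ge0$. With $t_+=\max\{t,0\}$, define
\[
w_g:=\Big(\big\|\grad g+\tfrac12gY\big\|-\tfrac12c|g|\Big)_+,\qquad
\mu(Y,c,\Lambda):=\inf_g\frac{\int_{M_1}(w_g^2+\Lambda g^2)}{\int_{M_1}g^2},
\]
where $g$ runs over the non-zero, compactly supported Lipschitz functions on $M_1$. We write $\mu_c(M_1):=\mu(0,c,0)$. Our first result is an estimate which is attained over every base.

\begin{theorem}\label{main}
Let $M_1$ be a Riemannian manifold, and $Y,c,\Lambda$ as above.
\begin{enumerate}
\item Any Riemannian submersion $p\colon M_2\to M_1$ with $\|H-\tilde Y\|\le c\circ p$ and $\lambda_0(F_x)\ge\Lambda(x)$ for all $x\in M_1$ satisfies
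\[
\lambda_0(M_2)\ge\mu(Y,c,\Lambda).
\]
\item If $\Lambda$ is the square of a smooth function, then there is such a submersion with $\lambda_0(F_x)=\Lambda(x)$ for all $x$ and $\lambda_0(M_2)=\mu(Y,c,\Lambda)$. Its total space is diffeomorphic to $M_1\times\R^2$, and is complete if $M_1$ is.
\end{enumerate}
\end{theorem}

The choice $c=0$ gives (\ref{old2}) after an integration by parts. The choice $Y=0$, $c=C$ gives
\begin{equation}\label{new}
\lambda_0(M_2)\ge\mu_C(M_1)+\inf_{x\in M_1}\lambda_0(F_x)\qquad\text{whenever }\|H\|\le C,
\end{equation}
which implies (\ref{old1}) by the triangle inequality. Part (i) comes from a pointwise version of the argument of \cite{P1,P2}. The new ingredient is the construction in (ii), which shows that no better bound can be drawn from these data.

Estimate (\ref{old1}) loses the contribution of the base at $C=2\sqrt{\lambda_0(M_1)}$, and does not apply beyond this value. The true threshold turns out to be a different invariant. For a complete manifold $M$, set
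\[
E(r):=\inf_\Omega\frac{|\Omega^r|}{|\Omega|},\qquad
\eta(M):=\lim_{r\to\infty}\frac{\ln E(r)}{r}.
\]
Here $\Omega$ runs over the non-empty, bounded, open subsets of $M$, $\Omega^r$ is the open $r$-neighborhood of $\Omega$, and $|\cdot|$ is the volume. We call $\eta(M)$ the \emph{expansion rate} of $M$. Ratios of this kind are familiar from concentration of measure (cf.\ \cite{GM}).

\begin{theorem}\label{threshold}
Let $M_1$ be complete, with Ricci curvature bounded from below, and let $C\ge0$.
\begin{enumerate}
\item If $C<\eta(M_1)$, then the constant $\mu_C(M_1)$ in (\ref{new}) is positive.
\item If $C\ge\eta(M_1)$, then there is a Riemannian submersion $p\colon M_2\to M_1$ with $M_2$ complete, $\|H\|\le C$ and $\lambda_0(M_2)=0$.
\end{enumerate}
\end{theorem}

We always have $\eta(M_1)\ge2\sqrt{\lambda_0(M_1)}$. For many coverings of closed manifolds, the expansion rate equals the volume entropy $v(M_1):=\lim_{r\to\infty}r^{-1}\ln|B(x,r)|$.

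\begin{corollary}\label{entropy}
Let $M_1$ be a normal Riemannian covering space of a closed manifold, whose deck group has the rapid decay property (for instance, is Gromov hyperbolic). Then $\eta(M_1)=v(M_1)$. Hence all Riemannian submersions over $M_1$ with $\|H\|\le C$ have $\lambda_0(M_2)>0$ if and only if $C<v(M_1)$.
\end{corollary}

The universal covering space $M_1$ of a closed, negatively curved manifold satisfies $v(M_1)=2\sqrt{\lambda_0(M_1)}$ if and only if it is symmetric. This is due to Ledrappier, Foulon--Labourie, Benoist--Foulon--Labourie and Besson--Courtois--Gallot; see \cite[Theorem 1.1]{LS}. Over any non-symmetric base of this type, Corollary \ref{entropy} therefore covers a strictly larger range of $C$ than (\ref{old1}). The next theorem shows that (\ref{new}) is then also strictly better than (\ref{old1}) for every $C>0$ in the old range.

\begin{theorem}\label{equality}
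Let $M_1$ be a Riemannian manifold and $0<C\le2\sqrt{\lambda_0(M_1)}$. Say that (\ref{old1}) is \emph{attained} if it is an equality for some Riemannian submersion over $M_1$ with $\|H\|\le C$.
\begin{enumerate}
\item If $\lambda_0(M_1)\notin\sigma_{\ess}(M_1)$, then (\ref{old1}) is not attained.
\item If $M_1$ is complete with Ricci curvature bounded from below, then (\ref{old1}) is attained if and only if $\eta(M_1)=2\sqrt{\lambda_0(M_1)}$. For the universal covering space of a closed, negatively curved manifold, this means that $M_1$ is symmetric.
\item If the isometry group of $M_1$ acts cocompactly, then (\ref{old1}) is attained if and only if there is $b\in C^\infty(M_1)$ with $\|\grad b\|=1$ and $\diver\grad b=2\sqrt{\lambda_0(M_1)}$.
\end{enumerate}
\end{theorem}

The second assertion of \cite[Theorem 1.1]{P1} concerns equality in (\ref{old1}) when $\lambda_0(M_1)\notin\sigma_{\ess}(M_1)$. By (i), this happens only if $C=0$, so the fibers must be minimal.

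In the last part of the paper we turn to submersions of complete manifolds with closed fibers. Here $M_1$ has discrete spectrum if and only if $M_2$ does, provided that the fibers are minimal \cite{BMP} or, more generally, have bounded mean curvature \cite[Corollary 1.3]{P1}. If $H=\tilde Y$, then $M_2$ has discrete spectrum if and only if the operator in (\ref{old2}) does \cite[Corollary 1.2]{P2}. To treat arbitrary unbounded mean curvature, set
\[
\mu_c^{\ess}(M_1):=\sup\{\mu_c(M_1\smallsetminus K):K\subset M_1\text{ compact}\}.
\]

\begin{theorem}\label{essential}
Let $M_1$ be complete and non-compact, and $c\ge0$ continuous on $M_1$. Among the Riemannian submersions $p\colon M_2\to M_1$ with $M_2$ complete, closed fibers and $\|H\|\le c\circ p$, the minimum of $\lambda_0^{\ess}(M_2)$ exists and equals $\mu_c^{\ess}(M_1)$. In particular, all these total spaces have discrete spectrum if and only if $\mu_c^{\ess}(M_1)=+\infty$.
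\end{theorem}

\begin{corollary}\label{discrete}
Let $p\colon M_2\to M_1$ be a Riemannian submersion of complete manifolds, with closed fibers and $\|H\|\le c\circ p$. Suppose that there are $0\le\theta<1$ and $\kappa\ge0$ such that
\begin{equation}\label{hardy}
\tfrac12\|cg\|_{L^2}\le\theta\|\grad g\|_{L^2}+\kappa\|g\|_{L^2}\qquad\text{for all }g\in C_c^\infty(M_1).
\end{equation}
Then the spectrum of $M_2$ is discrete precisely when that of $M_1$ is.
\end{corollary}

Bounded mean curvature is the case $\theta=0$. Example \ref{example} shows that the statement fails for $\theta=1$.

Section \ref{sec2} collects the facts that we quote. Theorem \ref{main} is proved in Section \ref{sec3}. Section \ref{sec4} treats constant bounds on the mean curvature, and contains the proofs of Theorems \ref{threshold}, \ref{equality} and Corollary \ref{entropy}. Theorem \ref{essential} and Corollary \ref{discrete} are proved in Section \ref{sec5}.

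\section{Preliminaries}\label{sec2}

Manifolds have no boundary and, apart from fibers and open subsets, are connected. They need not be complete. We write $\|\cdot\|$ for pointwise norms and $\|\cdot\|_2$ for $L^2$-norms. The Laplacian $\Delta=-\diver\grad$ of a Riemannian manifold $M$ is identified with its Friedrichs extension, whose form domain is $H^1_0(M)$. The bottom of its spectrum is
\[
\lambda_0(M)=\inf_f\mathcal R(f),\qquad\mathcal R(f):=\|\grad f\|_2^2/\|f\|_2^2,
\]
where $f\ne0$ runs over $C_c^\infty(M)$ or over $\Lip_c(M)$. Smooth test functions also suffice in the definition of $\mu$, because $g\mapsto w_g$ is continuous from $H^1$ to $L^2$ on functions supported in a fixed compact set.

If $M$ is complete and non-compact, the bottom of the essential spectrum $\sigma_{\ess}(M)$ is
\begin{equation}\label{persson}
\lambda_0^{\ess}(M)=\sup\{\lambda_0(M\smallsetminus K):K\subset M\text{ compact}\}
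\end{equation}
(see \cite[Proposition 3.2]{BMP}). The spectrum is \emph{discrete} if this is $+\infty$.

Since $(\Omega^r)^s\subset\Omega^{r+s}$, the non-negative function $\ln E$ is superadditive. By Fekete's lemma, the limit defining $\eta(M)$ exists in $[0,+\infty]$, and
\begin{equation}\label{fekete}
E(r)\le e^{\eta(M)r}\qquad\text{for all }r>0.
\end{equation}

Suppose that $M$ is complete with Ricci curvature bounded from below. For a continuous $h\ge0$, let $\mathcal F_h(x,z)$ be the infimum of $\int_\gamma h$ over the minimizing geodesics $\gamma$ from $x$ to $z$. The segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC} states that
\begin{equation}\label{segment}
\int_{B(o,R)\times B(o,R)}\mathcal F_h\le K\,|B(o,R)|\int_{B(o,2R)}h
\end{equation}
for all $o\in M$, where $K$ depends only on $R$, the dimension and the curvature bound.

\subsection{Riemannian submersions}

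Let $p\colon M_2\to M_1$ be a Riemannian submersion. Horizontal and vertical components are denoted by superscripts $h$ and $v$. For $f\in C_c^\infty(M_2)$ and $X\in T_xM_1$, the first variation formula gives
\begin{equation}\label{variation}
X\Big(y\mapsto\int_{F_y}f\Big)=\int_{F_x}\langle\grad f-fH,\tilde X\rangle.
\end{equation}
The \emph{pushdown} of $f$, which goes back to Bordoni, is the function $g(x):=(\int_{F_x}f^2)^{1/2}$. It belongs to $\Lip_c(M_1)$, has $\|g\|_2=\|f\|_2$, and its gradient vanishes almost everywhere on $\{g=0\}$. For these facts, see \cite[Section 3]{P1}.

\section{Submersions over a prescribed base}\label{sec3}

In this section we prove Theorem \ref{main}, starting with the inequality.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $g$ be the pushdown of $f\in C_c^\infty(M_2)\smallsetminus\{0\}$. At a point $x$ with $g(x)>0$, formula (\ref{variation}) for $f^2$ yields
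\[
\grad g+\frac12gY=\frac1g\int_{F_x}f\,p_*\grad f-\frac1{2g}\int_{F_x}f^2\,(p_*H-Y).
\]
The last term has norm at most $cg/2$. Applying the Cauchy--Schwarz inequality to the other one, we get
\[
w_g(x)^2\le\int_{F_x}\|(\grad f)^h\|^2.
\]
This also holds almost everywhere on $\{g=0\}$, where $w_g$ vanishes. Moreover,
\[
\Lambda(x)g(x)^2\le\lambda_0(F_x)\int_{F_x}f^2\le\int_{F_x}\|(\grad f)^v\|^2.
\]
Adding the two inequalities and integrating over $M_1$ gives $\mathcal R(f)\ge\mu(Y,c,\Lambda)$.
\end{proof}

The construction for part (ii) starts from the pointwise identity
\begin{equation}\label{min}
w_g=\min_{\|W\|\le c}\big\|\grad g+\tfrac12g(Y+W)\big\|.
\end{equation}
Thus each test function $g$ has a most favorable mean curvature $Y+W$. (A related optimization over bounded drifts, for non-symmetric operators on Euclidean domains, is studied in \cite{HNR}.) This field depends on $g$ and need not be a gradient, so warped products are not suitable. We twist the horizontal distribution instead, and reserve a separate part of the fiber for each member of a minimizing sequence.

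\begin{lemma}\label{metric}
Let $F$ be $\R^2$ or $(\R/4\mathbb Z)^2$, with coordinates $(s,u)$. Let $L(x)>0$, $\zeta(x,u)\in\R$ and $A(x,u)\in T_xM_1$ be smooth. Endow $M_1\times F$ with the metric
\[
G_1+L^{-2}ds^2+L^2\big(du+\zeta\,ds+\langle A,dx\rangle\big)^2,
\]
where $G_1$ is the metric of $M_1$. Then the projection $p$ to $M_1$ is a Riemannian submersion, the fibers have area element $ds\,du$, and $p_*H=\partial_uA$. Furthermore,
\begin{equation}\label{gradient}
\|\grad f\|^2=\|\grad_xf-(\partial_uf)A\|^2+L^2(\partial_sf-\zeta\partial_uf)^2+L^{-2}(\partial_uf)^2.
\end{equation}
\end{lemma}

\begin{proof}
If $(e_i)$ is a local orthonormal frame of $M_1$, then the fields $e_i-\langle A,e_i\rangle\partial_u$, $L(\partial_s-\zeta\partial_u)$ and $L^{-1}\partial_u$ form an orthonormal frame, and the last two are vertical. This proves everything except the formula for $H$. For $f\in C_c^\infty(M_1\times F)$ and $X\in T_xM_1$, integration by parts in $u$ gives
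\[
X\int_Ff\,ds\,du=\int_F\big(\tilde Xf+\langle A,X\rangle\partial_uf\big)\,ds\,du=\int_F\big(\tilde Xf-f\langle\partial_uA,X\rangle\big)\,ds\,du.
\]
Since $f$ is arbitrary, comparison with (\ref{variation}) shows that $p_*H=\partial_uA$.
\end{proof}

\begin{lemma}\label{drift}
For $g\in\Lip_c(M_1)$ and $\varepsilon>0$, there are $\theta\in(0,1)$ and a smooth vector field $W$, compactly supported in $\{g\ne0\}$, such that $\|W\|\le\theta c$ and
\[
\big\|\grad g+\tfrac12g(Y+W)\big\|_2^2\le\|w_g\|_2^2+\varepsilon.
\]
\end{lemma}

\begin{proof}
The set $U:=\{cg\ne0\}$ is open and relatively compact. The minimum in (\ref{min}) is achieved by a measurable field $cN$, with $\|N\|\le1$ and $N=0$ outside $U$. It is enough to approximate $cN$ in $L^2$ by fields $W$ of the required kind.

First approximate $N$ in $L^2$ by a continuous field $N'$ with compact support in $U$. Projecting pointwise to the unit ball, we may assume that $\|N'\|\le1$. On a compact neighborhood of $\supp N'$ in $U$, the function $c$ has a positive minimum. Hence, for any small $\delta>0$, there is a smooth $W$ supported in this neighborhood with $\|W-(1-2\delta)cN'\|\le\delta c$. Then $\|W\|\le(1-\delta)c$, and $W\to cN'$ in $L^2$ as $\delta\to0$.
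\end{proof}

We also need approximate eigenfunctions of $u\partial_u$. Given $\delta>0$, choose $\phi\in C_c^\infty(\R)$ with $\|\phi\|_2=1$ and $\|\phi'\|_2\le\delta$. For $T\in\R$, define $\psi\in C_c^\infty((0,\infty))$ by $\psi(u):=u^{-1/2}\phi(\ln u-T)$. A change of variables shows that
\begin{equation}\label{psi}
\|\psi\|_2=1,\qquad\|u\psi'+\psi/2\|_2\le\delta.
\end{equation}
As $T\to+\infty$, we have $\min\supp\psi\to+\infty$, and hence $\|\psi'\|_2\to0$. If $T$ is sufficiently negative, then $\supp\psi\subset(0,1)$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $\Lambda=a^2/4$ with $a\in C^\infty(M_1)$. Let $(g_n)\subset C_c^\infty(M_1)$ be a minimizing sequence for $\mu(Y,c,\Lambda)$, with $\|g_n\|_2=1$. Let $W_n,\theta_n$ be given by Lemma \ref{drift} for $g_n$ and $\varepsilon=1/n$. Set $Z_n:=Y+W_n$, and choose $\delta_n>0$ with
\[
\delta_n\big(1+\|g_nZ_n\|_2+\|ag_n\|_2\big)\le1/n.
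\]
Take $\phi_n$ as above for $\delta_n$. Choose $\chi_n\in C_c^\infty(\R)$ with $0\le\chi_n\le1$, $\chi_n=1$ on $\supp\phi_n$, and $|\chi_n'|\le\theta_n^{-1}-1$. Set
\[
\psi_n(u):=u^{-1/2}\phi_n(\ln u-T_n),\qquad\beta_n(u):=u\chi_n(\ln u-T_n),
\]
both extended by zero to $\R$. We choose $T_n$ inductively, so large that $\|\psi_n'\|_2\le1/n$, $\supp\beta_n\subset[n,\infty)$, and the supports of the $\beta_n$ are pairwise disjoint. Note that $|\beta_n'|\le\theta_n^{-1}$, and that $\beta_n(u)=u$ on $\supp\psi_n$.

Let $M_2$ be $M_1\times\R^2$ with the metric of Lemma \ref{metric} for
\[
L=1,\qquad\zeta=a(x)u,\qquad A=uY(x)+\sum_n\beta_n(u)W_n(x).
\]
The sum is locally finite and its terms have disjoint supports. Therefore $\|p_*H-Y\|=\|\sum_n\beta_n'W_n\|\le c$. In the coordinates $s$ and $t=e^{a(x)s}u$, the metric of $F_x$ is $ds^2+e^{-2a(x)s}dt^2$. So $F_x$ is the complete, simply connected surface of curvature $-a(x)^2$, and $\lambda_0(F_x)=\Lambda(x)$.

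Consider $f_n:=g_n(x)\phi_n(s)\psi_n(u)$, which has $\|f_n\|_2=1$. On its support we have $A=uZ_n$. With $\rho_n:=u\psi_n'+\psi_n/2$, the three components in (\ref{gradient}) are
\begin{align*}
\grad_xf_n-(\partial_uf_n)A&=\phi_n\psi_n\big(\grad g_n+\tfrac12g_nZ_n\big)-\phi_n\rho_ng_nZ_n,\\
\partial_sf_n-au\,\partial_uf_n&=\tfrac12ag_n\phi_n\psi_n+g_n\phi_n'\psi_n-ag_n\phi_n\rho_n,\\
\partial_uf_n&=g_n\phi_n\psi_n'.
\end{align*}
By (\ref{psi}) and the choice of $W_n$, $\delta_n$ and $T_n$,
\[
\|\grad f_n\|_2\le\Big(\int_{M_1}(w_{g_n}^2+\Lambda g_n^2)+\frac1n\Big)^{1/2}+\frac2n.
\]
Hence $\lambda_0(M_2)\le\mu(Y,c,\Lambda)$, and equality follows from part (i).

Finally, let $M_1$ be complete. Along the unit speed curves of length at most $R$ issuing from a fixed point of $M_2$, the components $x$ and $s$ stay in fixed compact sets. Since $A(x,0)=0$, we have $\|A\|\le(\|Y\|+c)|u|$. Thus $|\dot u|\le1+K|u|$ along these curves, for some $K$ depending on $R$. By Gronwall's inequality, $u$ is uniformly bounded on them. So balls of $M_2$ are relatively compact, and $M_2$ is complete.
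\end{proof}

\section{Submersions with fibers of bounded mean curvature}\label{sec4}

In this section $Y=0$ and $c=C$ is constant, so $w_g=(\|\grad g\|-C|g|/2)_+$. By Theorem \ref{main}, the minimum of $\lambda_0(M_2)-\inf_x\lambda_0(F_x)$ over the submersions with $\|H\|\le C$ is $\mu_C(M_1)$. We first bound this number from both sides. The upper bound uses exponential test functions, in the manner of Brooks \cite{Br}.

\begin{proposition}\label{sandwich}
Any Riemannian manifold $M$ satisfies $2\sqrt{\mu_C(M)}\ge(2\sqrt{\lambda_0(M)}-C)_+$. If $M$ is complete, then $2\sqrt{\mu_C(M)}\le(\eta(M)-C)_+$, and in particular $2\sqrt{\lambda_0(M)}\le\eta(M)$.
\end{proposition}

\begin{proof}
The first inequality follows from $\|\grad g\|_2\le\|w_g\|_2+C\|g\|_2/2$. For the second, we may assume that $\eta:=\eta(M)$ is finite. Fix $\alpha>\max\{\eta,C\}$. Given $r>0$, by (\ref{fekete}) there is $\Omega$ with $|\Omega^r|\le2e^{\eta r}|\Omega|$. The function
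\[
g:=\big(e^{-\alpha d(\cdot,\Omega)/2}-e^{-\alpha r/2}\big)_+\in\Lip_c(M)
\]
satisfies $2w_g\le(\alpha-C)g+\alpha e^{-\alpha r/2}1_{\Omega^r}$ almost everywhere, and $\|g\|_2\ge(1-e^{-\alpha r/2})|\Omega|^{1/2}$. Therefore
\[
2\sqrt{\mu_C(M)}\le\alpha-C+\frac{\sqrt2\,\alpha\,e^{(\eta-\alpha)r/2}}{1-e^{-\alpha r/2}}.
\]
Let $r\to\infty$ and then $\alpha\to\max\{\eta,C\}$. The last assertion is the case $C=0$.
\end{proof}

The main step towards Theorem \ref{threshold} is the following converse. If $w_g$ is small, then $g^2$ decays at exponential rate at most $C$ along most geodesics, whereas the expansion of its superlevel sets forces faster decay.

\begin{proposition}\label{positive}
Let $M$ be complete, with Ricci curvature bounded from below. If $C<\eta(M)$, then $\mu_C(M)>0$.
\end{proposition}

\begin{proof}
By the Bishop--Gromov theorem, there is $D$ such that $|B(z,1)|\le D|B(y,1)|$ whenever $d(y,z)<1$. Since $C<\eta(M)$, we may fix $r>0$ with
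\begin{equation}\label{choice}
E(r)\ge4De^{C(r+1)}.
\end{equation}
The constants $K_j$ below depend only on $r$, the dimension and the curvature bound.

Let $g\in C_c^\infty(M)$ and $w:=w_g$. Consider the continuous, compactly supported functions
\[
\rho(y):=\frac1{|B(y,1)|}\int_{B(y,1)}g^2,\qquad\rho_r(x):=\min_{d(x,y)\le r}\rho(y).
\]
For $t>0$, the set $\{\rho_r>t\}$ is open and bounded, and its $r$-neighborhood lies in $\{\rho>t\}$. Integrating over $t$ and then using Fubini's theorem, we obtain
\begin{equation}\label{level}
E(r)\int_M\rho_r\le\int_M\rho\le D\int_Mg^2.
\end{equation}

Let $\gamma$ be a minimizing geodesic from $z$ to $x$, of length at most $r+1$. Since $\|\grad g\|\le C|g|/2+w$, Gronwall's inequality gives $|g(x)|\le e^{C(r+1)/2}(|g(z)|+\int_\gamma w)$. Hence
\begin{equation}\label{gronwall}
g(x)^2\le2e^{C(r+1)}\big(g(z)^2+(r+1)\mathcal F_{w^2}(x,z)\big)\qquad\text{if }d(x,z)\le r+1.
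\end{equation}

Let $\{o_i\}$ be a maximal $1$-separated subset of $M$, and $B_i:=B(o_i,r+2)$. Given $x\in B(o_i,1)$, pick $y$ with $d(x,y)\le r$ and $\rho(y)=\rho_r(x)$. Then $B(y,1)\subset B_i\subset B(y,2r+3)$, so $|B_i|\le K_1|B(y,1)|$. Averaging (\ref{gronwall}) over $z\in B(y,1)$ yields
\[
g(x)^2\le2e^{C(r+1)}\Big(\rho_r(x)+\frac{(r+1)K_1}{|B_i|}\int_{B_i}\mathcal F_{w^2}(x,z)\,dz\Big).
\]
By (\ref{segment}), the integral over $x\in B(o_i,1)$ of the second term in the parentheses is at most $K_2\int_{B(o_i,2r+4)}w^2$. The balls $B(o_i,1)$ cover $M$. By the Bishop--Gromov theorem, no point lies in more than $K_3$ of the balls $B(o_i,2r+4)$. Integrating over a measurable partition of $M$ subordinate to the balls $B(o_i,1)$, and using (\ref{level}) and (\ref{choice}), we conclude that
\[
\int_Mg^2\le\frac12\int_Mg^2+2e^{C(r+1)}K_2K_3\int_Mw^2.
\]
Thus $\mu_C(M)\ge e^{-C(r+1)}/(4K_2K_3)$.
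\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Part (i) is Proposition \ref{positive}. If $C\ge\eta(M_1)$, then $\mu_C(M_1)=0$ by Proposition \ref{sandwich}. Theorem \ref{main}(ii) with $\Lambda=0$ provides the submersion.
\end{proof}

A finitely generated group has the \emph{rapid decay property} if there is a polynomial $P$ such that $\|\phi*\psi\|_2\le P(n)\|\phi\|_2\|\psi\|_2$ for all finitely supported $\phi,\psi$, one of which is supported in the word ball of radius $n$. Hyperbolic groups have this property \cite{J,dlH}; they include the fundamental groups of closed, negatively curved manifolds. That rapid decay implies an expansion inequality like (\ref{sapir}) below was observed by Sapir \cite[Section 4]{S}.

\begin{proof}[Proof of Corollary \ref{entropy}]
Taking for $\Omega$ a fixed ball shows that $\eta(M_1)\le v(M_1)$. For the converse, let $\Gamma$ be the deck group and fix $o\in M_1$. Choose $R,\varepsilon>0$ such that the balls $B(\gamma o,R)$, $\gamma\in\Gamma$, cover $M_1$ and the balls $B(\gamma o,\varepsilon)$ are disjoint. Then the sets $S_r:=\{\gamma:d(o,\gamma o)\le r\}$ satisfy $r^{-1}\ln\#S_r\to v(M_1)$. By the \v Svarc--Milnor lemma, $S_r$ lies in a word ball whose radius is an affine function of $r$. So there is a polynomial $Q$ such that any finite $\Sigma\subset\Gamma$ satisfies
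\[
\#\Sigma\,\#S_r=\|1_\Sigma*1_{S_r}\|_1\le\#(\Sigma S_r)^{1/2}\|1_\Sigma*1_{S_r}\|_2\le Q(r)\big(\#(\Sigma S_r)\,\#\Sigma\,\#S_r\big)^{1/2}.
\]
That is,
\begin{equation}\label{sapir}
\#(\Sigma S_r)\ge Q(r)^{-2}\,\#\Sigma\,\#S_r.
\end{equation}
Given $\Omega$, let $\Sigma:=\{\gamma:d(\gamma o,\Omega)<R\}$. Then $|\Omega|\le\#\Sigma\,|B(o,R)|$, and $\Omega^{r+R+\varepsilon}$ contains the disjoint balls $B(\gamma o,\varepsilon)$, $\gamma\in\Sigma S_r$. It follows that
\[
E(r+R+\varepsilon)\ge\frac{|B(o,\varepsilon)|}{|B(o,R)|}\cdot\frac{\#S_r}{Q(r)^2},
\]
and so $\eta(M_1)\ge v(M_1)$. The last assertion now follows from Theorem \ref{threshold}.
\end{proof}

We turn to the equality case of (\ref{old1}). Set $k:=\sqrt{\lambda_0(M_1)}$ and let $0<C\le2k$. By Theorem \ref{main} and Proposition \ref{sandwich}, estimate (\ref{old1}) is attained if and only if
\begin{equation}\label{attained}
\mu_C(M_1)=(k-C/2)^2.
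\end{equation}

\begin{lemma}\label{sequence}
If (\ref{attained}) holds, then there are non-negative $g_n\in\Lip_c(M_1)$, with $\|g_n\|_2=1$, such that $\|\grad g_n\|-kg_n\to0$ in $L^2(M_1)$. In particular, $\mathcal R(g_n)\to k^2$ and $\mu_{2k}(M_1)=0$.
\end{lemma}

\begin{proof}
Let $(g_n)$ be a normalized minimizing sequence for $\mu_C(M_1)$. Passing to absolute values, we may assume that $g_n\ge0$. Set $\tau:=k-C/2$, $w_n:=w_{g_n}$ and $q_n:=w_n+Cg_n/2\ge\|\grad g_n\|$. Then $\|w_n\|_2\to\tau$ and
\[
k\le\|\grad g_n\|_2\le\|q_n\|_2\le\|w_n\|_2+C/2\to k.
\]
Expanding $\|q_n\|_2^2$ and using $C>0$, we find that $\int w_ng_n\to\tau$. Hence $q_n-kg_n=w_n-\tau g_n\to0$ in $L^2$. Finally, $(q_n-\|\grad g_n\|)^2\le q_n^2-\|\grad g_n\|^2$, and the integral of the right hand side tends to zero.
\end{proof}

The proof of part (iii) below extracts a limit from translates of a minimizing sequence. A related limiting argument is used by Jin and Zhu \cite{JZ} for the equality case of McKean's inequality.

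\begin{proof}[Proof of Theorem \ref{equality}]
(i) Suppose that (\ref{attained}) holds and that $k^2$ is an isolated eigenvalue of finite multiplicity. Let $(g_n)$ be as in Lemma \ref{sequence}. Because of the spectral gap, the component of $g_n$ orthogonal to the eigenspace tends to zero in $H_0^1$. So a subsequence converges in $H_0^1$ to an eigenfunction $\varphi\ge0$ with $\|\varphi\|_2=1$ and $\|\grad\varphi\|=k\varphi$. For $t>0$, testing $\Delta\varphi=k^2\varphi$ against $\min\{\varphi,t\}\in H_0^1$ gives
\[
k^2\int_{\{\varphi<t\}}\varphi^2+k^2t\int_{\{\varphi\ge t\}}\varphi=\int_{\{\varphi<t\}}\|\grad\varphi\|^2=k^2\int_{\{\varphi<t\}}\varphi^2.
\]
As $k>0$, the set $\{\varphi\ge t\}$ has measure zero for every $t>0$, which is a contradiction.

(ii) If $\eta(M_1)=2k$, then (\ref{attained}) follows from Proposition \ref{sandwich}. Conversely, (\ref{attained}) implies that $\mu_{2k}(M_1)=0$. Then $\eta(M_1)\le2k$ by Proposition \ref{positive}, and equality holds by Proposition \ref{sandwich}. The statement on negative curvature follows from Corollary \ref{entropy} and the rigidity theorem quoted after it.

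(iii) Suppose that $b$ exists. Taking $W=C\grad b$ in (\ref{min}), we get, for $\|g\|_2=1$,
\[
\|w_g\|_2^2\le\big\|\grad g+\tfrac12Cg\grad b\big\|_2^2=\mathcal R(g)-Ck+C^2/4.
\]
Together with Proposition \ref{sandwich}, this gives (\ref{attained}).

Conversely, assume (\ref{attained}). Let $(g_n)$ be as in Lemma \ref{sequence}, and set $h_n:=(k^2+1)(\Delta+1)^{-1}g_n$. The spectral measure $\nu_n$ of $g_n$ is supported in $[k^2,\infty)$, so
\[
\|g_n-h_n\|_{H^1}^2=\int\frac{(t-k^2)^2}{t+1}\,d\nu_n(t)\le\int(t-k^2)\,d\nu_n(t)=\mathcal R(g_n)-k^2\to0.
\]
Moreover, $(\Delta-k^2)h_n=(k^2+1)(g_n-h_n)$. Hence there are positive numbers $\delta_n\to0$ such that
\[
\varepsilon_n:=(\|\grad h_n\|-kh_n)^2+(\Delta h_n-k^2h_n)^2
\]
has integral at most $\delta_n$.

By cocompactness, the volumes of unit balls have a positive lower bound, and $\sup_y\int e^{-\alpha d(x,y)}dx<\infty$ for some $\alpha>0$. So, for a large constant $K$ and all large $n$, the inequality
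\[
\int_{M_1}e^{-\alpha d(x,\cdot)}\big(h_n^2+\varepsilon_n/\delta_n\big)<K\int_{B(x,1)}h_n^2
\]
holds after integration over $x\in M_1$. It therefore holds at some point $x=x_n$. Composing $h_n$ with an isometry and multiplying it by a positive constant, we arrange that the $x_n$ stay in a compact set and that $\int_{B(x_n,1)}h_n^2=1$. Then $(h_n)$ is bounded in $L^2_{\rm loc}$, and the corresponding $\varepsilon_n$ tend to zero in $L^1_{\rm loc}$.

Interior elliptic estimates show that $(h_n)$ is bounded in $H^2_{\rm loc}$. So a subsequence converges in $H^1_{\rm loc}$ to some $\varphi\ne0$ with $\Delta\varphi=k^2\varphi$ and $\|\grad\varphi\|=k\varphi$. This function is smooth and non-negative, hence positive by the maximum principle. Then $b:=-k^{-1}\ln\varphi$ satisfies $\|\grad b\|=1$ and $\diver\grad b=2k$.
\end{proof}

\section{Submersions with closed fibers}\label{sec5}

From now on $Y=0$, the manifolds are complete, and the fibers are closed. Lifting geodesics horizontally shows that $p^{-1}(B(x,r))$ lies in the $r$-neighborhood of $F_x$, so $p$ is proper.

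The test functions of Section \ref{sec3} had small vertical energy because they escaped to infinity in the fiber. In a closed fiber, we obtain the same effect by stretching one direction and shrinking another. Volume preserving deformations of the fibers also appear in \cite[Example 3.3]{P1}.

\begin{proof}[Proof of Theorem \ref{essential}]
The proof of Theorem \ref{main}(i) does not use connectedness. Hence $\lambda_0(M_2\smallsetminus p^{-1}(K))\ge\mu_c(M_1\smallsetminus K)$ for any compact $K\subset M_1$. By (\ref{persson}), this gives $\lambda_0^{\ess}(M_2)\ge\mu_c^{\ess}(M_1)$.

If $\mu_c^{\ess}(M_1)=+\infty$, equality holds for the product $M_1\times S^1$. Otherwise, choose $g_n\in C_c^\infty(M_1)$ with $\|g_n\|_2=1$ and $\|w_{g_n}\|_2^2\le\mu_c^{\ess}(M_1)+1/n$, whose supports are pairwise disjoint and leave every compact set. Let $W_n$ be given by Lemma \ref{drift} for $g_n$ and $\varepsilon=1/n$. Then $W:=\sum_nW_n$ is smooth, and $\|W\|\le c$.

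By (\ref{psi}), there are $\psi_n\in C_c^\infty((0,1))$ with
\[
\|\psi_n\|_2=1,\qquad\|u\psi_n'+\psi_n/2\|_2\,\|g_nW_n\|_2\le1/n.
\]
Choose a positive $L\in C^\infty(M_1)$ with $L\ge n\|\psi_n'\|_2$ on $\supp g_n$ for every $n$. Choose also $\beta\in C^\infty(\R/4\mathbb Z)$ with $|\beta'|\le1$ and $\beta(u)=u$ on $[0,1]$. Let $M_2$ be $M_1\times(\R/4\mathbb Z)^2$ with the metric of Lemma \ref{metric} for this $L$, for $\zeta=0$, and for $A=\beta(u)W(x)$. Then $\|H\|\le c\circ p$. Since $p$ is proper and does not increase distances, $M_2$ is complete.

The functions $f_n:=\frac12g_n(x)\psi_n(u)$ have $\|f_n\|_2=1$, and $A=uW_n$ on $\supp f_n$. As in the proof of Theorem \ref{main}(ii), formula (\ref{gradient}) yields
\[
\|\grad f_n\|_2\le\big\|\grad g_n+\tfrac12g_nW_n\big\|_2+\frac2n\le\Big(\mu_c^{\ess}(M_1)+\frac2n\Big)^{1/2}+\frac2n.
\]
The supports of the $f_n$ leave every compact set, so $\lambda_0^{\ess}(M_2)\le\mu_c^{\ess}(M_1)$ by (\ref{persson}).
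\end{proof}

\begin{proof}[Proof of Corollary \ref{discrete}]
We may assume that $M_1$ is non-compact. For $g\in C_c^\infty(M_1)$ with $\|g\|_2=1$, condition (\ref{hardy}) gives $\|w_g\|_2\ge(1-\theta)\|\grad g\|_2-\kappa$. So if $M_1$ has discrete spectrum, then $\mu_c^{\ess}(M_1)=+\infty$, and $M_2$ has discrete spectrum by Theorem \ref{essential}.

For the converse we lift test functions, as in \cite[Section 4]{P1}. Let $V(x)$ be the volume of $F_x$. By (\ref{variation}), we have $\|\grad\ln V\|\le c$. With $g$ as above, the function $f:=(g/\sqrt V)\circ p$ has $\|f\|_2=1$ and
\[
\|\grad f\|_2=\big\|\grad g-\tfrac12g\grad\ln V\big\|_2\le(1+\theta)\|\grad g\|_2+\kappa.
\]
By (\ref{persson}), if $\lambda_0^{\ess}(M_1)$ is finite, then so is $\lambda_0^{\ess}(M_2)$.
\end{proof}

We end with an example in which the mean curvature is unbounded and the restriction $\theta<1$ is seen to be necessary.

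\begin{example}\label{example}
Let $M_1=\R\times S^1$ with the metric $dr^2+e^{2r^2}d\vartheta^2$. The field $X=r\partial_r$ has $\diver X=1+2r^2$. Expanding $\|\grad g+gX\|_2^2\ge0$, we obtain
\[
\int_{M_1}\|\grad g\|^2\ge\int_{M_1}(1+r^2)g^2\qquad\text{for all }g\in C_c^\infty(M_1).
\]
So $M_1$ has discrete spectrum, and (\ref{hardy}) holds for $c=2\theta|r|+2\kappa$. By Corollary \ref{discrete}, any complete total space over $M_1$ with closed fibers and $\|H\|\le2\theta|r|+2\kappa$, where $\theta<1$, has discrete spectrum.

On the other hand, the warped product $M_2=M_1\times_{e^{-r^2}}S^1$ has $\|H\|=2|r|$, which corresponds to $\theta=1$. Its volume density does not depend on $r$, so functions of $r$ have the same Rayleigh quotients as on $\R$. Therefore $\lambda_0^{\ess}(M_2)=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BMP} G. P. Bessa, J. F. Montenegro and P. Piccione, \emph{Riemannian submersions with discrete spectrum}, J. Geom. Anal. 22 (2012); arXiv:1001.0853.

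\bibitem{Br} R. Brooks, \emph{A relation between growth and the spectrum of the Laplacian}, Math. Z. 178 (1981).

\bibitem{CM} M. P. Cavalcante and F. Manfio, \emph{On the fundamental tone of immersions and submersions}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1306.1559.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{GS} V. Gimeno i Garcia and P. H. da Costa Silva, \emph{Dirichlet--Neumann duality for the basic spectrum of Riemannian submersions: a supersymmetric perspective}, arXiv:2606.12009.

\bibitem{GM} M. Gromov and V. D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983).

\bibitem{HNR} F. Hamel, N. Nadirashvili and E. Russ, \emph{Rearrangement inequalities and applications to isoperimetric problems for eigenvalues}, Ann. of Math. 174 (2011).

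\bibitem{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math. 307 (1988).

\bibitem{JZ} K. Jin and B. Zhu, \emph{McKean rigidity for cocompact negatively curved manifolds and the $p$-Laplacian}, arXiv:2608.00944.

\bibitem{J} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem{LS} F. Ledrappier and L. Shu, \emph{Entropy rigidity of symmetric spaces without focal points}, Trans. Amer. Math. Soc. 366 (2014); arXiv:1205.1070.

\bibitem{P1} P. Polymerakis, \emph{Spectral estimates and discreteness of spectra under Riemannian submersions}, arXiv:1910.00860.

\bibitem{P2} P. Polymerakis, \emph{Spectral estimates for Riemannian submersions with fibers of basic mean curvature}, arXiv:2003.09843.

\bibitem{S} M. Sapir, \emph{The rapid decay property and centroids in groups}, arXiv:1405.0757.

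\end{thebibliography}

\end{document}
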